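\documentclass[draftcls,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{On Optimal Fourier Sampling of Cartoon Images and its Implications for Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
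\maketitle

\begin{abstract}
How accurately can an image be recovered from $m$ of its Fourier coefficients, and which coefficients should be measured? For the standard cartoon model of images, compressed sensing with wavelets gives an $L^2$ error of about $m^{-1/2}$, while curvelet approximation sets a benchmark of $m^{-1}$. With Fourier samples, this benchmark has been approached only for edges of non-vanishing curvature. It is shown here that the optimal error is $\Theta(m^{-1})$, with no such restriction and no logarithmic factor. In dimension $d$ and for smoothness $s>1$ it is $\Theta(m^{-s/(2d-2)})$. This rate is attained by an explicit deterministic multilevel pattern and a stable polynomial-time decoder, and no other choice of $m$ linear measurements improves it. Random multilevel sampling attains it up to logarithms. It is also shown that sparsity cannot account for these results. On any quasi-normed sparsity class containing the cartoons, whatever the dictionary, Fourier sampling cannot beat the wavelet exponent.
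\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, Fourier transforms, multilevel sampling, cartoon images, optimal recovery, shearlets.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} Magnetic Resonance Imaging and related modalities, an image is observed through finitely many values of its Fourier transform. Compressed sensing \cite{CRT,Don06} shows that few values can suffice, provided that they are well chosen. Jones, Adcock and Hansen \cite{JAH} determined the asymptotic incoherence of Fourier sampling with wavelets and with polynomials, in order to guide the choice of both the sampling pattern and the sparsifying system. Behind this work lies a question that mentions no particular system: given a budget of $m$ Fourier samples, what is the best possible reconstruction of an image? We answer it for the standard model of images with edges.

\subsection{Order Notations and Conventions}

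Let $d\ge2$, $\bbT^d=\bbR^d/\bbZ^d$, $\e(t)=\exp(2\pi\ri t)$ and $\hat f(\xi)=\int f(x)\e(-\xi\cdot x)\,dx$. Vectors are split as $x=(x_1,x')$. For $s>1$ put $r=\lceil s\rceil$. The $C^s$ norm controls the derivatives of order less than $r$ and the $(s-r+1)$-H\"older seminorms of those of order $r-1$. Our lower bounds use $C^\infty$ pieces and edges, so for integer $s$ all results also hold with the classical $C^s$ norm. Unless stated otherwise, constants in $\lesssim$, $\cO$ and $\Theta$ depend only on the dimension and the parameters of the class below.

\subsection{The Cartoon Model}

\begin{definition}[Cartoon images]\label{Def:Cartoon}
For $\alpha,\beta>1$ and $A\geq1$, the class $\cE^{\alpha,\beta}_A$ consists of the functions
\[
f=f_0+f_1\cdot1_{\{\Phi>0\}}\quad\text{on }\bbT^d,
\]
where $\|f_0\|_{C^\alpha},\|f_1\|_{C^\alpha}\le1$, and $\Phi$ is real with $\|\Phi\|_{C^\beta}\le A$ and $|\Phi|+|\nabla\Phi|\ge1$. We call $\Gamma=\{\Phi=0\}$ the \emph{edge}.
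\end{definition}

Every domain with an embedded $C^\beta$ boundary has such a defining function for some $A$. The edge may have flat parts and several components, and the contrast $f_1$ may vanish. The classical case \cite{Don01,CD} is $d=\alpha=\beta=2$. For a class $\mathcal F\subset L^2(\bbT^d)$ we study
\[
\Err_m(\mathcal F)=\inf_{\Omega\subset\bbZ^d,\ |\Omega|\le m}\ \inf_{\Delta}\ \sup_{f\in\mathcal F}\|f-\Delta(\hat f|_\Omega)\|_2 ,
\]
where the decoder $\Delta$ is an arbitrary map.

\subsection{Compressed Sensing and the Sparsity Barrier}

A classical cartoon is approximated by $n$ wavelets with error $\cO(n^{-1/2})$. Owing to asymptotic incoherence, the cost of recovering $n$ wavelet coefficients is $n$ Fourier samples up to logarithms \cite{AHPR,KW}, which leads to the rate $m^{-1/2}$. Curvelets and shearlets give the much better $n$-term error $\cO(n^{-1}\log^{3/2}n)$ \cite{CD,GL}. Donoho \cite{Don06} showed that general linear measurements can exploit this improvement. It is therefore natural to hope for the rate $m^{-1}$ from Fourier samples by changing the dictionary.

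We shall prove that this rate is correct, but that no uniform guarantee based on sparsity alone can deliver it. A sum of a few cartoons is as sparse as one cartoon, up to a constant. Such a sum can contain several nearly coincident straight edges, and these can be hidden from any sampling pattern. To overcome the barrier we use a geometric fact instead: locally, a transversal line meets the edge of a cartoon only once.

\subsection{Related Results}

The closest work is that of Kutyniok and Lim \cite{KL}, who proposed the rate $m^{-1}$ on cartoons as the definition of an optimal Fourier sampling scheme. With dualizable shearlets and directional random sampling they obtained $m^{-1+\varepsilon}$ on a subclass whose edges have non-vanishing curvature. That assumption spreads the significant coefficients evenly over the directions. Alberti, Felisi and G\"uleken \cite{AFG} recently returned to the general problem. They found that coherence-based estimates for shearlets require at best quadratically many samples in the sparsity, and that experiments show no proportional gain over wavelets. Theorem \ref{Thm:Barrier} shows that this quadratic cost is unavoidable for uniform guarantees.

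Near-optimal rates for Fourier sampling are also known for univariate piecewise smooth functions \cite{ABK} and for Besov balls \cite{Sie}. Exact recovery is possible for piecewise constant images whose edges are zero sets of trigonometric polynomials \cite{OBJ}.

Several ingredients below come from algebraic Fourier reconstruction. The model for a jump is that of Eckhoff \cite{Eck}. Isolating a jump by a window appears in \cite{BY}, and sampling at multiples of one large frequency is Batenkov's decimation \cite{Bat}. Levinov, Yomdin and Batenkov \cite{LYB} apply these ideas slice by slice to bandlimited data of a bivariate function. The task here is to obtain the data for all slices from a thin set of frequencies, although some slices are tangent to the edge and the contrast may be arbitrarily small.

\section{Main Results}

\subsection{Recovery Bounds}

\begin{theorem}[Optimal rate]\label{Thm:Rate}
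Let $\alpha,\beta>1$ satisfy $\alpha\ge\min(\beta,d-1)$, which is automatic if $d=2$ or $\alpha=\beta$. For $A\ge A_0(d,\beta)$,
\[
\Err_m(\cE^{\alpha,\beta}_A)=\Theta\big(m^{-\min(\alpha,\beta)/(2d-2)}\big).
\]
In particular, the optimal error for classical cartoons is $\Theta(m^{-1})$. If $\alpha\ge\beta$, the lower bound holds for any $m$ continuous linear measurements.
\end{theorem}

The upper bound is attained by the following pattern.

\begin{definition}[Slab pattern]\label{Def:Pattern}
Let $s>1$, $\theta=(s+1)/(4s)$, $\Lambda\geq1$ and $M=2^J$. For $0\le j\le J$ take any integer $k_j\in[2^jM,2^{j+1}M)$, for instance $k_j=2^jM$. Put
\begin{gather*}
w_j=\lceil Mk_j^{-1/2}\rceil,\qquad R_j=\max(k_j,Mk_j^\theta),\qquad \cV=\{(1,i,\dots,i^{d-1}):0\le i\le4d-4\},\\
D_0=\{lk_0+l'2^i:1\le l\le2r,\ 0\le l'\le r,\ 0\le i\le J\},\qquad D_j=\{lk_j:1\le l\le2r\}\quad(j\ge1).
\end{gather*}
The \emph{slab pattern} is $\Omega=\Omega_*\cup\Omega_0\cup\dots\cup\Omega_J\subset\bbZ^d$, where
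\[
\Omega_*=\{\xi:|\xi|\le\Lambda M\},\qquad
\Omega_j=\bigcup_{v\in\cV}\bigcup_{\tau\in D_j}\{\xi:|\xi'|\le\Lambda R_j,\ |\xi\cdot v-\tau|\le\Lambda w_j\}.
\]
\end{definition}

In the plane this is a fully sampled disc together with strips in five directions, which become thinner as the frequency increases.

\begin{theorem}[Deterministic sampling]\label{Thm:Det}
There is $\Lambda=\Lambda(d,s,A)$ such that the following holds for all large $M$. The slab pattern has $\cO(M^{2d-2})$ points. There is a decoder which, given $\hat f+\epsilon$ on $\Omega$ for any $f\in\cE^{s,s}_A$, computes in $M^{\cO(1)}$ operations a trigonometric polynomial $\tilde f$ with
\begin{equation}\label{Eq:Main}
\|f-\tilde f\|_2^2\lesssim M^{-2s}+\epsilon_*^2+\epsilon_J+\sum_{j=0}^J\min\Big(\frac{k_j\epsilon_j^2}{w_j},\frac{\epsilon_j}{\sqrt{w_j}}\Big).
\end{equation}
Here $\epsilon_*$ and $\epsilon_j$ are the $\ell^2$ norms of the noise $\epsilon$ on $\Omega_*$ and $\Omega_j$. In particular, $\|f-\tilde f\|_2\lesssim M^{-s}+\|\epsilon\|_2^{1/2}$ when $\|\epsilon\|_2\le1$.
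\end{theorem}

We count real arithmetic operations and evaluations of exponentials, fixed cut-off functions and their derivatives. The exponent in the running time depends on $d,s,A$, and the decoder is not proposed as a practical algorithm.

The random patterns suggested by asymptotic incoherence are almost as good. Let $m_*=\lfloor m/(2+\log_2m)\rfloor$ and $Q_i=\bbZ^d\cap[-2^{i+1},2^{i+1})^d$ for $0\le i\le\lceil\log_2m\rceil$. Sample all of $Q_i$ if $|Q_i|\le m_*$, and otherwise sample $m_*$ independent uniform points of $Q_i$. This uses at most $m$ frequencies.

\begin{theorem}[Random multilevel sampling]\label{Thm:Random}
For large $m$, this pattern has the following property with probability at least $1-1/m$. For every $s>1$ and $A$ there is a randomised decoder with
\[
\sup_{f\in\cE^{s,s}_A}\big(\mathbb E\|f-\tilde f\|_2^2\big)^{1/2}\lesssim\Big(\frac{\log^7m}{m}\Big)^{s/(2d-2)},
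\]
where the expectation is over the decoder only.
\end{theorem}

\subsection{Limits of Sparsity}

\begin{theorem}[Sparsity barrier]\label{Thm:Barrier}
Let $\alpha,\beta>1$ and $A\ge A_0(d,\beta)$. Let $X\subset L^2(\bbT^d)$ be a quasi-normed space in which $\cE_A^{\alpha,\beta}$ is bounded, with unit ball $B_X$. For every $\varepsilon>0$ there is $c>0$ such that
\[
\Err_m(B_X)\ge c\,m^{-1/(2d-2)-\varepsilon},\qquad m\ge1.
\]
\end{theorem}

This covers $\ell^p$, weak $\ell^p$, weighted and level-dependent quasi-norms of the coefficients in any frame. For example, let $d=2$ and let $D$ be the analysis operator of a frame in which classical cartoons have coefficients bounded in $\ell^p$ for every $p>2/3$, as for curvelets and shearlets. Suppose that $m$ Fourier samples provide the usual guarantee
\[
\|f-\Delta(\hat f|_\Omega)\|_2\lesssim n^{-1/2}\sigma_n(Df)_1\quad\text{for all }f,
\]
where $\sigma_n(\cdot)_1$ is the $\ell^1$ error of best $n$-term approximation. The right side is at most $n^{1/2-1/p}\|Df\|_p$ for $p<1$. Theorem \ref{Thm:Barrier} therefore forces $m\ge c_\varepsilon n^{2-\varepsilon}$ for every $\varepsilon>0$.

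\section{Outline for the Remainder of the Paper}

Section \ref{Sec:Setup} introduces the directions and cut-offs. Section \ref{Sec:1D} proves a stability estimate for a single jump in one dimension. Section \ref{Sec:Lines} shows that the slab pattern supplies the data this estimate needs. These results are combined in Section \ref{Sec:Decoder} to prove Theorem \ref{Thm:Det}, from which Theorem \ref{Thm:Random} is deduced in Section \ref{Sec:Random}. The lower bounds in Section \ref{Sec:Lower} can be read independently.

\section{Patterns, Directions and Jumps}\label{Sec:Setup}

\subsection{Size of the Pattern}

Note that $w_j=\Theta(Mk_j^{-1/2})$, $w_j\lesssim k_j^{1/2}$ and $R_j\lesssim M^2$. The accuracy that we shall achieve on level $j$ is
\[
\delta_j=k_j^{-s}/w_j+R_j^{-s}\gtrsim\max(M^{-2s},k_j^{-s-1}).
\]

\begin{lemma}\label{Lem:Count}
We have $|\Omega|\lesssim M^{2d-2}$ and $\delta_J+\sum_jk_j\delta_j^2\lesssim M^{-2s}$.
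\end{lemma}
\begin{IEEEproof}
Clearly $|\Omega_*|\lesssim M^d\le M^{2d-2}$. Also
\[
|\Omega_j|\lesssim|D_j|w_jR_j^{d-1}\lesssim|D_j|M^{2d-4}\big(Mk_j^{1/2}+M^2k_j^{\theta-1/2}\big).
\]
Since $\theta<1/2$, both terms sum geometrically. At $j=0$ there is a power of $M$ to spare, which absorbs $|D_0|\lesssim\log M$. Finally, $\delta_J\le2M^{-2s}$ and $k_j\delta_j^2\lesssim M^{-2}k_j^{2-2s}+M^{-2s}k_j^{(1-s)/2}$, and we sum over $k_j\ge M$.
\end{IEEEproof}

Fix $N=\lceil(s+1)/(1/2-\theta)\rceil\ge2s+2$. If $R_j>k_j$ then $w_j\ge k_j^{1/2-\theta}$. Hence
\begin{equation}\label{Eq:N}
(w_j/k_j)^N\lesssim\delta_j\ \text{ for all }j,\qquad w_j^{-N}\lesssim\delta_j\ \text{ if }R_j>k_j.
\end{equation}

\subsection{Transversal Directions}

Any $d$ of the $4d-3$ vectors in $\cV$ are linearly independent, by the Vandermonde determinant. So there is $c_0>0$ such that, for each $u\in\bbR^d$,
\begin{equation}\label{Eq:Directions}
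|u\cdot v|\ge c_0|u|\quad\text{for all but at most $d-1$ vectors }v\in\cV.
\end{equation}
For $v=(1,v')\in\cV$ we use the coordinates $(t,y)\in\bbT\times\bbT^{d-1}$ given by the automorphism $x=(t,y+tv')$. The frequency $\xi$ then becomes $(\tau,\eta)=(\xi\cdot v,\xi')$.

Take a finite smooth partition of unity $\{\chi_a\}$ on $\bbT^d$. Take smooth functions $\psi_a$ that equal $1$ near $\supp\chi_a$ and are supported in balls of a small radius $\varrho=\varrho(d,s,A)$. Given $f\in\cE^{s,s}_A$, call $v$ \emph{transversal for $a$} if the $a$th ball misses $\Gamma$, or contains a point of $\Gamma$ at which $|\nabla\Phi\cdot v|\ge c_0$. By \eqref{Eq:Directions}, at most $d-1$ directions fail to be transversal.

Fix $a$ and a transversal $v$, and drop the index $a$. We work on a unit cube in the variables $(t,y)$ centred on the ball. For small $\varrho$, the implicit function theorem gives
\begin{equation}\label{Eq:Graph}
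\psi f=F_0+F_1\cdot1_{\{t>\gamma(y)\}},\qquad\|F_0\|_{C^s},\|F_1\|_{C^s},\|\gamma\|_{C^s}\lesssim1,
\end{equation}
apart from values on the edge. Here $F_0,F_1$ are supported in $\supp\psi$, and $\gamma$ has been extended to $\bbR^{d-1}$.

\subsection{Jump Models}

For $\gamma\in\bbT$ and $p\in\bbC^r$ define the \emph{jump model}
\[
S_{\gamma,p}(\tau)=\e(-\tau\gamma)\sum_{n=0}^{r-1}\frac{p_n}{(2\pi\ri\tau)^{n+1}},\qquad\tau\in\bbZ\setminus\{0\}.
\]
These are the Fourier coefficients of a combination of shifted Bernoulli polynomials, whose $n$th derivative jumps by $p_n$ at $\gamma$.

Let $p_n(y)$ be the jump of $\partial_t^n(\chi f)(\cdot,y)$ at $\gamma(y)$, and put $S_y=S_{\gamma(y),p(y)}$. There is a constant $C_0=C_0(d,s,A)$ with $|p_n(y)|\le C_0-1$. Subtracting the Bernoulli part from $(\chi f)(\cdot,y)$ leaves a function of bounded $C^s$ norm. By Jackson's theorem,
\begin{equation}\label{Eq:Jackson}
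\sum_{|\tau|\ge2M}\Big|\int_\bbT(\chi f)(t,y)\e(-\tau t)\,dt-S_y(\tau)\Big|^2\lesssim M^{-2s}.
\end{equation}
Thus it is enough to recover the jump models.

\section{The 1D Case}\label{Sec:1D}

For an array $x=(x_{j,\tau})_{0\le j\le J,\tau\in D_j}$, put $x_j=\max_\tau|x_{j,\tau}|$ and
\[
\cN(x)=x_J+\sum_{j=0}^J\min(k_jx_j^2,x_j).
\]
Then $\cN(x+\tilde x)\le4\cN(x)+4\cN(\tilde x)$. A function of $\tau$ is regarded as an array by restricting it to the sets $D_j$.

\begin{proposition}\label{Prop:1D}
Let $E=S_{\gamma,p}-S_{\tilde\gamma,\tilde p}$, where $|p_n|,|\tilde p_n|\le C_0$. Then $\sum_{|\tau|\ge2M}|E(\tau)|^2\lesssim\cN(E)$.
\end{proposition}

\textbf{Outline of Argument:} Let $h$ be the distance between the jumps. Below frequency $1/h$, a few values control $E$ on a whole octave. At frequency $1/h$ the two models separate, so both must be small. If $1/h$ exceeds all the sampled frequencies, we control the moments of the difference between the jumps, and hence its energy.

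\begin{IEEEproof}
Write $E_j=\max_{D_j}|E|$. Since $E_j\lesssim1/k_j$, it suffices to prove the bound $E_J+\sum_jk_jE_j^2$. Exchanging the models if necessary and multiplying by $\e(\tau\gamma)$, we may assume $\gamma=0$ and $\tilde\gamma=h\in[0,1/2]$. The formula for $E$ then extends to complex $\tau\neq0$. For $k>0$,
\[
g(z):=z^rE(kz)=P(z)-\e(-khz)Q(z),
\]
where $P,Q$ are polynomials of degree less than $r$. We need two facts.

\emph{(a) There is $c\in(0,1/4]$ such that $kh\le c$ implies $\sup_{|z|\le4}|g(z)|\lesssim\max_{1\le l\le2r}|E(lk)|$.}

Indeed, $g$ solves $\partial_z^r(\partial_z+2\pi\ri kh)^rg=0$. The solution with given initial data at $0$ depends continuously on $kh$, uniformly on compact subsets of $\bbC$. At $kh=0$ the solutions are the polynomials of degree less than $2r$, and evaluation at $1,\dots,2r$ is invertible. Its inverse remains bounded for small $kh$.

\emph{(b) Suppose that $0<u\le k$ and $c/4\le uh\le1/2$. Put $E^*=\max\{|E(lk+l'u)|:1\le l\le r,\ 0\le l'\le r\}$. Then $\sum_{|\tau|\ge k}|E(\tau)|^2\lesssim k(E^*)^2$.}

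Let $U$ be translation by $u/k$ and let $\zeta=\e(-uh)$. Then
\[
(U-1)^rg=-\e(-khz)(\zeta U-1)^rQ.
\]
Evaluation at $1,\dots,r$ bounds the coefficients of $(\zeta U-1)^rQ$ by $\cO(E^*)$. On polynomials of degree less than $r$, the map $\zeta U-1$ is triangular with bounded entries, and its diagonal satisfies $|\zeta-1|\gtrsim1$. So the coefficients of $Q$, and then those of $P$, are $\cO(E^*)$. Hence $|E(\tau)|\lesssim E^*k/|\tau|$ for real $|\tau|\ge k$, which proves (b).

\textbf{Case 1 ($k_0h>c$):} Let $u$ be the largest power of two with $u\le M$ and $uh\le1/2$. Then $uh\ge c/2$. The points used in (b) with $k=k_0$ belong to $D_0$, so the whole sum is $\cO(k_0E_0^2)$.

\textbf{Case 2 ($k_0h\le c$):} Let $j^*$ be the last index with $k_{j^*}h\le c$. For $j\le j^*$, fact (a) bounds the sum over $k_j\le|\tau|\le4k_j$ by $\cO(k_jE_j^2)$. Since $k_{j+1}<4k_j$, only $|\tau|\ge k_{j^*}$ remains. If $j^*<J$, this range is covered by (b) with $u=k=k_{j^*}$.

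If $j^*=J$, put $\Pi(t)=\sum_np_nt^n/n!$. Integration by parts gives
\begin{equation}\label{Eq:Laurent}
\e(\tau h)E(\tau)=\int_0^h\Pi(t)\e(\tau(h-t))\,dt+\sum_{n=1}^rb_n\tau^{-n}
\end{equation}
for some numbers $b_n$. By (a), the left side is $\cO(E_J)$ on the circle $|\tau|=k_J$. Cauchy's estimates for its Laurent coefficients yield
\[
|b_n|\lesssim E_Jk_J^n\quad(1\le n\le r),\qquad\Big|\int_0^h\Pi(t)(h-t)^n\,dt\Big|\lesssim E_J\quad(0\le n<r).
\]
The conjugate of $\Pi$ is a combination of these powers of $h-t$ with bounded coefficients. Therefore $\int_0^h|\Pi|^2\lesssim E_J$. Applying Parseval's identity to the integral in \eqref{Eq:Laurent}, we obtain $\sum_{|\tau|\ge k_J}|E(\tau)|^2\lesssim E_J+k_JE_J^2$.
\end{IEEEproof}

\section{Reduction to Lines}\label{Sec:Lines}

\textbf{Outline of Argument:} A slab lets us blur $f$ in $y$ and integrate the result along a line against $W(t)\e(-\tau t)$, where $W$ is a trigonometric polynomial of degree $\cO(w_j)$. We want this integral to approximate $S_y(\tau)$. The blur is harmless at a transversal crossing, and the nearly tangent parts of the edge contribute very little. Both facts follow from Lemma \ref{Lem:Cone}. Only boundedly many other crossings remain, and we remove them by placing zeros of $W$ there. This permits slabs of constant thickness on the top level, which is why no logarithm is lost.

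The first lemma is a quantitative form, for finite smoothness, of the familiar fact that an edge is singular only in its conormal directions \cite[Ch.~8]{Hor}.

\begin{lemma}\label{Lem:Cone}
Let $F=F_0+F_1\cdot1_{\{x_1>\gamma(x')\}}$ on $\bbR^d$, where $F_0,F_1,\gamma$ have bounded $C^s$ norms. Let $\kappa$ be a Schwartz function on $\bbR$ with $\supp\hat\kappa\subset[-\lambda_0,\lambda_0]$, and let $\mu$ be a complex measure on $\bbR^{d-1}$ with all absolute moments finite. Let $1\le k\lesssim R$. If $\hat\mu$ vanishes near the segment $\{\lambda(k/R)\nabla\gamma(x'):|\lambda|\le\lambda_0\}$, then
\[
\Big|\iint F(x_1-u/k,x'-z/R)\kappa(u)\,du\,d\mu(z)\Big|\lesssim k^{-s}+\frac{kR^{-s}}{(1+k|x_1-\gamma(x')|)^2}.
\]
The constant may also depend on $\kappa$ and $\mu$.
\end{lemma}
\begin{IEEEproof}
Replace $F_0,F_1$ by their Taylor polynomials of degree $r-1$ at $x$, at a cost of $\cO(k^{-s})$. The measure $\mu$ annihilates polynomials, because $\hat\mu$ vanishes near $0$. We are left with a combination, with bounded coefficients, of integrals
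\[
\int P(z)H\big(k(x_1-\gamma(x'-z/R))\big)\,d\mu(z),\qquad H(a)=\int_{-\infty}^au^i\kappa(u)\,du,
\]
where $P$ is a monomial. The function $H$ is bounded, and $H'$ is Schwartz with spectrum in $[-\lambda_0,\lambda_0]$.

Write the argument of $H$ as $a+b\cdot z+q(z)$, with $a=k(x_1-\gamma(x'))$ and $b=(k/R)\nabla\gamma(x')$. With $\sigma=\min(s,2)$,
\[
|q(z)|\lesssim\min(|z|,kR^{-\sigma}|z|^\sigma),\qquad q(z)=q_0(z)+\cO(kR^{-s}|z|^s),
\]
where $q_0$ is a polynomial with bounded coefficients. Since $kR^{-\sigma}\lesssim R^{1-\sigma}$, we can fix $n_0\geq1$ with $(kR^{-\sigma})^{n_0}\lesssim kR^{-s}$. For $n\ge1$ and $|a'-a|\lesssim|z|$ we have $|H^{(n)}(a')|\lesssim(1+|z|)^2(1+|a|)^{-2}$. Taylor's formula therefore gives
\[
H(a+b\cdot z+q(z))=\sum_{n<n_0}H^{(n)}(a+b\cdot z)\frac{q_0(z)^n}{n!}+\cO\Big(\frac{kR^{-s}(1+|z|)^C}{(1+|a|)^2}\Big).
\]
The remainder integrates to the required bound.

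To treat the sum, let $Q$ be any polynomial. The derivative of $a\mapsto\int Q(z)H(a+b\cdot z)\,d\mu(z)$ is
\[
\int_{-\lambda_0}^{\lambda_0}\widehat{H'}(\lambda)\e(\lambda a)\int Q(z)\e(\lambda b\cdot z)\,d\mu(z)\,d\lambda.
\]
This is zero, since the inner integral is a combination of derivatives of $\hat\mu$ at $-\lambda b$. The function itself tends to zero as $a\to-\infty$. It thus vanishes together with all its derivatives, and every term of the sum integrates to zero.
\end{IEEEproof}

\begin{lemma}[Windows]\label{Lem:Window}
Fix $K$. For every $y$, every integer $w\ge1$ and every list $Z$ of $2K$ points of $\bbT$, with repetitions allowed, there is an explicit trigonometric polynomial $W$ of degree at most $2KN^2w$ such that
\begin{itemize}
\item[(i)] $\|W\|_\infty\lesssim1$ and $\|W\|_1\lesssim1/w$;
\item[(ii)] $|W(t)-\chi(t,y)|\lesssim(w\dist(t,Z))^N$;
\item[(iii)] $|W(t)|\lesssim\min(\dist(t,Z),1/w)^N$ whenever $\chi(t,y)=0$.
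\end{itemize}
It is symmetric in the entries of $Z$, and is $\cO(w)$-Lipschitz in $Z$ for the supremum norm. The constants may depend on $K$.
\end{lemma}
\begin{IEEEproof}
Let $W_0$ be the polynomial in $\e(t)$ of degree less than $2KN$ that interpolates $\chi(\cdot,y)$ in the Hermite sense, with each entry of $Z$ counted $N$ times. For smooth $g$, the divided difference $(g(t)-g(z))/(\e(t)-\e(z))$ is jointly smooth in $t,z$ and in any smooth parameters of $g$. By Newton's formula, the coefficients of $W_0$ are therefore smooth functions of $(Z,y)$ on a compact torus, and $|W_0-\chi|\lesssim\dist(t,Z)^N$. Put
\[
U(t)=\Big(\frac{\sin\pi wt}{w\sin\pi t}\Big)^2,\qquad V(t)=1-\prod_{z\in Z}\big(1-U(t-z)^N\big)^N,\qquad W=W_0V.
\]
The polynomial $U$ has degree $w-1$. On $[-1/2,1/2]$ it satisfies $0\le U\le1$, $U\lesssim(1+w|t|)^{-2}$, $1-U\lesssim(wt)^2$ and $|U'|\lesssim w$. Hence $0\le V\le1$, $V\lesssim(1+w\dist(t,Z))^{-N}$ and $1-V\lesssim(w\dist(t,Z))^N$. All the claims follow.
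\end{IEEEproof}

Fix a Schwartz function $\varphi$ with $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $[-1,1]$ and $\supp\hat\varphi\subset[-2,2]$. Write $\phi=\varphi^{\otimes(d-1)}$. Fix $\Lambda_1=\Lambda_1(d,s,A)\ge1$ with $\Lambda_1>5r\|\nabla\gamma\|_\infty$ for all $\gamma$ arising in \eqref{Eq:Graph}. In the coordinates of $v$, and with $W$ the window for $(y,w_j,Z)$, define
\begin{equation}\label{Eq:L}
L_{j,\tau}(y,Z)=\sum_{\tau',\eta}\hat f(\tau',\eta)\,\hat\phi\Big(\frac{\eta}{\Lambda_1R_j}\Big)\,\e(\eta\cdot y)\,\hat W(\tau-\tau'),\qquad\tau\in D_j.
\end{equation}
Once $K$ is fixed, this uses only frequencies in $\Omega_j$, provided that $\Lambda$ is large enough. Also put
\[
\lambda_j(y)=k_j^{1-s}\int_\bbT\big(1+k_j\dist((t,y),\Gamma)\big)^{-2}dt.
\]
The $u$-neighbourhood of $\Gamma$ has volume $\cO(u)$, so $\int\lambda_j(y)\,dy\lesssim k_j^{-s}$.

\begin{proposition}\label{Prop:Lines}
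There is $K=K(d,s,A)$ with the following property for all large $M$. If $v$ is transversal, then for each $y$ there is a list $Z(y)$ of $K$ points, beginning with $\gamma(y)$, such that for every list $Z'$ of $K$ points, every $j$ and every $\tau\in D_j$,
\[
\big|L_{j,\tau}\big(y,(Z(y),Z')\big)-S_y(\tau)\big|\lesssim\delta_j+w_j^{-N}\lambda_j(y).
\]
\end{proposition}
\begin{IEEEproof}
\textbf{Choice of the points:} Cover $\Gamma$ by balls $B(x_b,\varrho')$ with $x_b\in\Gamma$. Call a ball \emph{tangential} if $|\partial_t\Phi(x_b)|<c_1$. We have $|\nabla\Phi|\gtrsim1$ on $\Gamma$. By the implicit function theorem we can choose $c_1$ and then $\varrho'$, depending only on $d,s,A$, so that the following holds in each $B(x_b,3\varrho')$.
\begin{itemize}
\item If the ball is tangential, $\Gamma$ is a uniformly $C^s$ graph $y_i=\gamma_b$ over the other coordinates, for some $i$, and $|\partial_t\gamma_b|<1/(8\Lambda_1)$ on the projection of the ball.
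\item Otherwise, $\Gamma$ lies in a uniformly Lipschitz graph $t=\gamma_b(y)$, which we extend over $\bbT^{d-1}$.
\end{itemize}
Take $K$ larger than a uniform bound for the number of balls. Let $Z(y)$ consist of $\gamma(y)$ and the points $\gamma_b(y)$ of the second kind, padded by repetition.

Drop the index $j$, and put $R=\Lambda_1R_j$. Fix a Schwartz function $\kappa$ with $\hat\kappa=1$ on $[1/2,4r]$ and $\supp\hat\kappa\subset[1/4,5r]$. Let $T_1$ and $T$ be the Fourier multipliers $\hat\kappa(\tau'/k)$ and $\hat\kappa(\tau'/k)\hat\phi(\eta/R)$. We have $D_j\subset[k,3rk]$, and $\deg W\le k/2$ for large $M$. Consequently
\begin{equation}\label{Eq:LInt}
L_{j,\tau}=\int_\bbT Tf(t,y)W(t)\e(-\tau t)\,dt.
\end{equation}
The kernels decay rapidly. Changing a bounded function at distance $\gtrsim1$ from a point therefore changes its images under $T$ and $T_1$ there by $\cO(k^{-N})$. This allows us to pass between the torus and local models on $\bbR^d$. We split $f=\psi f+g$.

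\textbf{The term $\psi f$:} Apply Lemma \ref{Lem:Cone} to \eqref{Eq:Graph}, with $\mu$ the unit mass at $0$ minus $\phi(z)\,dz$. Then $\hat\mu$ vanishes on $[-1,1]^{d-1}$, so the hypothesis holds by the choice of $\Lambda_1$. Together with (i), this gives
\[
\int_\bbT|(T-T_1)(\psi f)|\,|W|\,dt\lesssim k^{-s}/w+R^{-s}\lesssim\delta_j.
\]
The multiplier of $T_1$ equals $1$ on all the frequencies tested by the window. It remains to estimate $\int\psi f\,W\e(-\tau t)\,dt$. Write $(\psi f)(\cdot,y)=B+G$, where $B$ is the Bernoulli part with its break at $\gamma(y)$, and $\|G\|_{C^s}\lesssim1$. Then
\[
\psi f\,W=GW+B(W-\chi)+B\chi.
\]
By Jackson's theorem, the first term contributes $\cO(k^{-s}\|W\|_1)$. In the second, $W-\chi$ vanishes to order $N$ at $\gamma(y)$ by (ii), and its derivatives up to order $N$ are $\cO(w^N)$ by Bernstein's inequality. Integrating by parts $N$ times gives $\cO((w/k)^N)$. The third term is smooth away from $\gamma(y)$ and has the same jumps as $\chi f$ up to order $r-1$. It contributes $S_y(\tau)+\cO(k^{-r-1})$. By \eqref{Eq:N}, the total is $S_y(\tau)+\cO(\delta_j)$.

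\textbf{The term $g=(1-\psi)f$:} On $\supp\chi$ we have $|Tg|\lesssim k^{-N}$. Elsewhere (iii) applies. If $R_j>k_j$, the bound $|Tg|\lesssim1$ and \eqref{Eq:N} finish the proof.

Suppose then that $R=\Lambda_1k$. We claim that at every $x=(t,y)$,
\begin{equation}\label{Eq:Far}
|Tg(x)|\lesssim k^{-s}+(1+k\dist(t,Z(y)))^{-N-2}+k^{1-s}(1+k\dist(x,\Gamma))^{-2}.
\end{equation}
The operator $T$ annihilates polynomials, and $g$ agrees with a $C^s$ function on the ball of radius $\dist(x,\Gamma)$ about $x$. Thus
\[
|Tg(x)|\lesssim k^{-s}+(1+k\dist(x,\Gamma))^{-N-2}.
\]
This proves \eqref{Eq:Far} if $\dist(x,\Gamma)\ge\varrho'$. It also does so if a nearest point of $\Gamma$ lies in a non-tangential ball, since then $\dist(t,Z(y))\lesssim\dist(x,\Gamma)$.

In the remaining case, $x\in B(x_b,2\varrho')$ for a tangential ball. Apply Lemma \ref{Lem:Cone} with $y_i$ as the first variable and both scales equal to $R$. Use the kernel $\varphi$, so that $\lambda_0=2$, and the measure $\mu$ with density $\Lambda_1^{-1}\kappa(\cdot/\Lambda_1)\otimes\varphi^{\otimes(d-2)}$. Its Fourier transform vanishes when the $t$-frequency has modulus less than $1/(4\Lambda_1)$. Since $2|\partial_t\gamma_b|<1/(4\Lambda_1)$, the lemma applies. As $|y_i-\gamma_b|\gtrsim\dist(x,\Gamma)$, it gives \eqref{Eq:Far}.

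Integrating \eqref{Eq:Far} against the bound (iii) yields $\cO(k^{-s}w^{-N}+k^{-N}+w^{-N}\lambda_j(y))$, as required.
\end{IEEEproof}

\section{The Decoder}\label{Sec:Decoder}

\textbf{Outline of Argument:} The decoder knows neither the crossing points nor which directions are transversal. The first difficulty is met by testing each candidate against all windows that contain its own crossing points, so that any two candidates share a test. The second is met by the standard device of taking a median.

\begin{IEEEproof}[Proof of Theorem \ref{Thm:Det}]
Choose $\Lambda\ge2/c_0$ so large that \eqref{Eq:L} uses only $\Omega_j$. The size of $\Omega$ is given by Lemma \ref{Lem:Count}. Let $G=\lceil M^{2s+2}\rceil$ and $Y=G^{-1}\bbZ/\bbZ$.

\textbf{Step 1 (Fitting on lines):} For each $a$, each $v\in\cV$ and each $y\in Y^{d-1}$, let $\tilde L(y,\cdot)$ be the array \eqref{Eq:L} computed from the noisy data. A \emph{candidate} is a pair $(Z,p)$, where $Z=(z_1,\dots,z_K)\in Y^K$ and $p\in(G^{-1}\bbZ[\ri])^r$ with $|p_n|\le C_0$. Choose a candidate minimising
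\[
\disc(Z,p)=\max_{Z'\in Y^K}\cN\big(\tilde L(y,(Z,Z'))-S_{z_1,p}\big).
\]
Denote its list by $\tilde Z$ and its jump model by $\tilde S_y$.

Suppose that $v$ is transversal for $a$. Let $(Z^*,p^*)$ be a nearest candidate to $(Z(y),p(y))$, with jump model $S^*$. Rounding changes each $S_y(\tau)$ by $\cO(1/G)$. By \eqref{Eq:LInt} and Lemma \ref{Lem:Window}, it changes the noiseless $L_{j,\tau}$ by $\cO(w_j/G)$. Both changes are $\cO(\delta_j)$.

Since $\|W\|_2\lesssim w_j^{-1/2}$, the Cauchy--Schwarz inequality bounds the effect of the noise on $L_{j,\tau}$, for all windows, by $\cO(w_j^{-1/2}\nu_j(y))$. Here
\[
\nu_j(y)^2=\sum_{\tau'}\Big|\sum_{\eta:(\tau',\eta)\in\Omega_j}\epsilon(\tau',\eta)\hat\phi\Big(\frac\eta{\Lambda_1R_j}\Big)\e(\eta\cdot y)\Big|^2.
\]
Proposition \ref{Prop:Lines} and Lemma \ref{Lem:Count} now give $\disc(Z^*,p^*)\lesssim\mathcal B(y)$, where
\[
\mathcal B(y)=M^{-2s}+\sum_jw_j^{-N}\lambda_j(y)+\nu_J(y)+\sum_j\min\Big(\frac{k_j\nu_j(y)^2}{w_j},\frac{\nu_j(y)}{\sqrt{w_j}}\Big).
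\]
The windows are symmetric, so $\tilde L(y,(Z^*,\tilde Z))=\tilde L(y,(\tilde Z,Z^*))$. Comparing both models with this array and using minimality, we find $\cN(S^*-\tilde S_y)\le8\disc(Z^*,p^*)$. Hence $\cN(S_y-\tilde S_y)\lesssim\mathcal B(y)$, and Proposition \ref{Prop:1D} yields
\begin{equation}\label{Eq:LineError}
\sum_{|\tau|\ge2M}|S_y(\tau)-\tilde S_y(\tau)|^2\lesssim\mathcal B(y).
\end{equation}

\textbf{Step 2 (Averaging over lines):} The grid is finer than $1/k_j$, so the grid average of $\lambda_j$ is comparable to its integral and is $\cO(k_j^{-s})$. Moreover,
\[
\sum_jw_j^{-N}k_j^{-s}\le M^{-2s}\sum_jw_j^{2s-N}\lesssim M^{-2s}.
\]
For large $M$ we have $G>4\Lambda_1R_j$. By discrete orthogonality, the grid average of $\nu_j^2$ is then at most $\epsilon_j^2$. The average of $\mathcal B$ is therefore $\cO(\mathcal R)$, where $\mathcal R$ denotes the right side of \eqref{Eq:Main}.

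Define
\[
c_{a,v}(\xi)=\sum_{y\in Y^{d-1}}\tilde S_y(\xi\cdot v)\int_{y+[0,1/G)^{d-1}}\e(-\xi'\cdot u)\,du,
\]
with the value $0$ if $\xi\cdot v=0$. By \eqref{Eq:Graph}, $\|(\chi f)(\cdot,y)-(\chi f)(\cdot,u)\|_2^2\lesssim|y-u|$. Combining this with \eqref{Eq:Jackson}, \eqref{Eq:LineError} and Parseval's identity in $y$, we obtain
\begin{equation}\label{Eq:DirError}
\sum_{|\xi\cdot v|\ge2M}|c_{a,v}(\xi)-\widehat{\chi_af}(\xi)|^2\lesssim\mathcal R\qquad\text{if $v$ is transversal for $a$}.
\end{equation}

\textbf{Step 3 (Combining directions):} For $|\xi|>\Lambda M$, let $c_a(\xi)$ be the median of the numbers $c_{a,v}(\xi)$, $v\in\cV$, taken separately in real and imaginary parts. Call $v$ \emph{good} if it is transversal for $a$ and $|\xi\cdot v|\ge2M$. By \eqref{Eq:Directions}, at least $2d-1$ of the $4d-3$ directions are good. This is a strict majority, so
\[
|c_a(\xi)-\widehat{\chi_af}(\xi)|^2\le\sum_{v\text{ good}}|c_{a,v}(\xi)-\widehat{\chi_af}(\xi)|^2.
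\]
Let the Fourier coefficients of $\tilde f$ be the measured values on $\Omega_*$, the sums $\sum_ac_a(\xi)$ for $\Lambda M<|\xi|\le M^{2s}$, and zero elsewhere. The middle range is controlled by \eqref{Eq:DirError}. Finally, $\|f(\cdot+h)-f\|_2^2\lesssim|h|$. Averaging this over $|h|\le M^{-2s}$ gives $\sum_{|\xi|>M^{2s}}|\hat f(\xi)|^2\lesssim M^{-2s}$. This proves \eqref{Eq:Main}, and the last assertion follows from $\sum_jw_j^{-1/2}\lesssim1$.

The numbers of lines, candidates, windows and output coefficients are all $M^{\cO(1)}$, and so is the cost of evaluating each formula above.
\end{IEEEproof}

\begin{remark}
In \cite{KL}, optimality means that one sequence of patterns and decoders has error $\cO(m^{-1})$ for each classical cartoon. We can achieve this without knowing $A$. Take the union, over integers $A\ge1$, of the patterns for $\cE_A^{2,2}$ with budgets $\lfloor2^{-A}m\rfloor$. Return a function that fits the data and belongs to $\cE^{2,2}_A$ for the least possible integer $A$. If $f\in\cE_A^{2,2}$, the output lies in the same class and has the same samples on the $A$th pattern. By Theorem \ref{Thm:Det} it is within $C_A/m$ of $f$.
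\end{remark}

\section{Random Subsampling Strategies}\label{Sec:Random}

We use ordinary compressed sensing on each frequency band, as in \cite{Sie}, to estimate the data on a slab pattern. We then apply Theorem \ref{Thm:Det}. The following standard result is needed \cite[Theorems 6.12 and 12.31]{FR}. Suppose that at least $Cn\log^4L$ rows of a discrete Fourier matrix of size $L$ are drawn independently and uniformly. Then, with probability at least $1-L^{-\log^3L}$, $\ell^1$ minimisation recovers every $x\in\bbC^L$ with $\ell^2$ error $\cO(n^{-1/2}\sigma_n(x)_1)$.

\begin{IEEEproof}[Proof of Theorem \ref{Thm:Random}]
Each subsampled cube has $m_*<|Q_i|\lesssim m^d$. So with probability at least $1-1/m$ the quoted guarantee holds for all of them, with $n=\Theta(m/\log^5m)$. We work on this event. Let $M$ be the largest power of two with $M^{2d-2}\le cm/\log^7m$, where $c$ is a small constant. We may assume that $M$ is large. All the slab patterns with this $M$ lie in a ball $|\xi|\le CM^2$.

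Choose a Gevrey cut-off $\omega$ that equals $1$ for $|\xi|\le1$, is supported in $|\xi|<2$, and has inverse Fourier transform $\cO(\exp(-|x|^{1/2}))$. Put $\omega_0=\omega$ and $\omega_i(\xi)=\omega(2^{-i}\xi)-\omega(2^{1-i}\xi)$. Define $g_i$ by $\hat g_i=\omega_i\hat f$. Only levels with $2^i\lesssim M^2$ are needed.

On a fully sampled level, $g_i$ is known. On any other level, the samples give entries of the discrete Fourier transform of the vector $x$ of values of $g_i$ on the grid of mesh $2^{-i-2}$. The kernel of $\omega_i$ annihilates polynomials, so $|g_i|\lesssim2^{-is}$ at distance at least $C2^{-i}\log^2m$ from $\Gamma$. There are $\cO(2^{i(d-1)}\log^2m)$ other grid points, which is at most $n$ if $c$ is small. Hence $\sigma_n(x)_1\lesssim2^{i(d-s)}$. By Parseval's identity we recover $\hat g_i$ with squared $\ell^2$ error
\[
\cO\big(2^{i(d-2s)}/n\big)=\cO\big(2^{i(2-2s)}M^{-2}\log^{-2}m\big).
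\]
Restrict each estimate to $\supp\omega_i$ and sum over $i$. We obtain $\hat f+\epsilon$ on $|\xi|\le CM^2$, where
\[
\sum_{|\xi|\ge u}|\epsilon(\xi)|^2\lesssim u^{2-2s}M^{-2}\log^{-2}m,\qquad u\ge1.
\]
The levels meeting $\Omega_*$ have $\cO(M^d)=o(m_*)$ points and are fully sampled. Thus $\epsilon_*=0$.

Now choose each $k_j$ uniformly among the integers in $[2^jM,2^{j+1}M)$. The sizes of $k_j$ and $w_j$ do not depend on this choice, up to constants. A fixed $\xi$ can belong to $\Omega_j$ only if $|\xi|\gtrsim k_j$, and it does so with probability $\cO(w_jk_j^{-1}\log m)$. Therefore
\[
\mathbb E\,\epsilon_j^2\lesssim\frac{w_j}{k_j}\,k_j^{2-2s}M^{-2}.
\]
It follows that $\mathbb E\,\epsilon_J\lesssim M^{-2s}$ and $\mathbb E\sum_jk_j\epsilon_j^2/w_j\lesssim M^{-2s}$. By \eqref{Eq:Main}, $\mathbb E\|f-\tilde f\|_2^2\lesssim M^{-2s}$.
\end{IEEEproof}

\section{Optimality and Theoretical Limits}\label{Sec:Lower}

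Fix a smooth convex body in $B(0,1/4)$ that coincides with $\{x_1>0\}$ in $B(0,1/10)$. Give it a smooth defining function $\Phi_0$, constant outside $B(0,1/3)$, with $|\Phi_0|+|\nabla\Phi_0|\ge2$. In this section $\chi$ is a smooth function supported in $B(0,1/20)$, equal to a positive constant near $0$, with $\|\chi\|_{C^\alpha}\le1$. Rotating, translating and slightly deforming $\Phi_0$, we see that for $A\ge A_0(d,\beta)$ the class $\cE_A^{\alpha,\beta}$ contains
\begin{equation}\label{Eq:Examples}
\chi\cdot1_{\{x\cdot\nu>t\}}\qquad\text{and}\qquad\chi\cdot1_{\{x_1>\gamma(x')\}}
\end{equation}
whenever $|\nu|=1$ and $|t|,\|\gamma\|_{C^\beta}$ are small.

Our first bound is a variant of the Borsuk--Ulam argument for nonlinear widths \cite{DHM}.

\begin{lemma}\label{Lem:BU}
For any $m$ continuous linear functionals on $L^2$ there are $f,g\in\cE^{\alpha,\beta}_A$ with the same measurements and $\|f-g\|_2\gtrsim m^{-\beta/(2d-2)}$.
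\end{lemma}
\begin{IEEEproof}
Near the origin of $\bbR^{d-1}$, take $4m$ nonnegative smooth bumps $b_i$ with disjoint supports, of width $\Theta(m^{-1/(d-1)})$ and height a small multiple of $m^{-\beta/(d-1)}$. For $z\in[-1,1]^{4m}$ let $f_z$ be the second function in \eqref{Eq:Examples}, with $\gamma=\sum_iz_ib_i$. The measurements of $f_z-f_{-z}$ define an odd continuous map into $\bbR^{2m}$.

The union $\Sigma$ of the $2m$-dimensional faces of the cube is $(2m-1)$-connected, so there is an odd continuous map from the sphere $S^{2m}$ to $\Sigma$ \cite[Prop.~5.3.2]{Mat}. By the Borsuk--Ulam theorem, $f_z$ and $f_{-z}$ have the same measurements for some $z\in\Sigma$. At least $2m$ coordinates of $z$ are $\pm1$. Hence $\|f_z-f_{-z}\|_2^2\gtrsim\int|\gamma|\gtrsim m^{-\beta/(d-1)}$.
\end{IEEEproof}

The second bound is specific to Fourier sampling. The spectrum of a flat edge is concentrated along a line, and every pattern nearly misses some line.

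\begin{lemma}\label{Lem:Hide}
Let $n\ge0$ be an integer with $\alpha+n\ge d-1$, and let $|\Omega|\le m$. There are a unit vector $\nu$, a small $h>0$ and a trigonometric polynomial $q$ with $\|q\|_{C^\alpha}\le1$, such that
\[
u=\sum_{i=0}^{n+1}(-1)^i\binom{n+1}{i}\chi\cdot1_{\{x\cdot\nu>ih\}}
\]
satisfies $\hat u=\hat q$ on $\Omega$ and $\|u-q\|_2\gtrsim m^{-(\alpha+n)/((n+1)(2d-2))}$. The constant may depend on $n$.
\end{lemma}
\begin{IEEEproof}
Put $\rho=m^{1/(d-1)}$, $\sigma=\alpha+n$ and $d_\xi=\dist(\xi,\bbR\nu)$. For a uniformly random $\nu$ and $\xi\ne0$ we have $\mathbb P(d_\xi\le t)\lesssim(t/|\xi|)^{d-1}$. By a union bound, with probability at least $3/4$ we have $d_\xi\gtrsim|\xi|/\rho$ for all $\xi\in\Omega$. On this event $(1+|\xi|)/(1+d_\xi)\lesssim\min(1+|\xi|,\rho)$.

The same probability estimate gives $\mathbb E(1+d_\xi)^{-d}\lesssim(1+|\xi|)^{1-d}$. Since $\sigma\ge d-1$,
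\[
\mathbb E\sum_{\xi\in\Omega}\min(1+|\xi|,\rho)^\sigma(1+d_\xi)^{-d}\lesssim m\rho^{\sigma-d+1}=\rho^\sigma.
\]
By Markov's inequality we can therefore fix $\nu$ with
\begin{equation}\label{Eq:Miss}
\sum_{\xi\in\Omega}(1+|\xi|)^\sigma(1+d_\xi)^{-\sigma-d}\lesssim\rho^\sigma.
\end{equation}

We have $u(x)=\chi(x)b(x\cdot\nu)$. The function $b$ is bounded, is supported in $[0,(n+1)h]$ and equals $1$ on $(0,h)$. Its Fourier transform is $\hat b(\lambda)=(1-\e(-h\lambda))^{n+1}/(2\pi\ri\lambda)$. The rapid decay of $\hat\chi$ gives
\[
|\hat u(\xi)|=\Big|\int\hat b(\lambda)\hat\chi(\xi-\lambda\nu)\,d\lambda\Big|\lesssim h^{n+1}(1+|\xi|)^n(1+d_\xi)^{-\sigma-d}.
\]
Let $q(x)=\sum_{\xi\in\Omega}\hat u(\xi)\e(\xi\cdot x)$ and $h=c\rho^{-\sigma/(n+1)}$. By \eqref{Eq:Miss}, $\|q\|_{C^\alpha}\lesssim h^{n+1}\rho^\sigma=c^{n+1}$. Also $\|u\|_2^2\gtrsim h$ and $\|u\|_1\lesssim h$. Since $q$ is an orthogonal projection of $u$, for small $c$ we get
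\[
\|u-q\|_2^2=\|u\|_2^2-\langle u,q\rangle\ge\|u\|_2^2-\|u\|_1\|q\|_\infty\gtrsim h.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Thm:Rate}]
Let $s=\min(\alpha,\beta)$. The class $\cE_A^{\alpha,\beta}$ lies in a constant multiple of $\cE^{s,s}_{CA}$. The upper bound follows from Theorem \ref{Thm:Det} with $M=\Theta(m^{1/(2d-2)})$.

If $\alpha\ge\beta$, the lower bound is Lemma \ref{Lem:BU}. Otherwise $\alpha\ge d-1$, and we use Lemma \ref{Lem:Hide} with $n=0$. The cartoons $\chi\cdot1_{\{x\cdot\nu>0\}}$ and $q+\chi\cdot1_{\{x\cdot\nu>h\}}$ have the same samples, and their distance is $\gtrsim m^{-\alpha/(2d-2)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Thm:Barrier}]
Apply Lemma \ref{Lem:Hide} with a large fixed $n$. The function $u-q$ is a combination of $n+3$ cartoons, with coefficients depending only on $n$. Hence $\|u-q\|_X\le C_n$, independently of $\Omega$. The functions $\pm(u-q)/C_n$ belong to $B_X$ and have zero samples. Thus $\Err_m(B_X)\ge c_nm^{-(\alpha+n)/((n+1)(2d-2))}$. The result follows because $(\alpha+n)/(n+1)\to1$ as $n\to\infty$.
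\end{IEEEproof}

\begin{remark}
For $d=\alpha=2$ and $n=1$, Lemma \ref{Lem:Hide} gives two indistinguishable images at distance $\gtrsim m^{-3/4}$, each consisting of a thin strip on a smooth background. So the separation of edges implicit in Definition \ref{Def:Cartoon} cannot be dropped from a uniform $m^{-1}$ bound.
\end{remark}

\section{Outlook and Future Work}

For cartoon images, the sampling densities suggested by asymptotic incoherence are optimal up to logarithms, but exploiting them fully takes more than sparsity. Several questions remain. Our class excludes corners and junctions of edges, and we have not determined the rate when $d\ge3$ and $\alpha<\min(\beta,d-1)$. The power of the logarithm in Theorem \ref{Thm:Random} has not been optimised. For applications, the main task is to replace the exhaustive search on each line by a fast Prony-type solver with the same guarantee.

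\end{document}
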